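\documentclass[12pt]{amsart}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}
\usepackage{amssymb}
\calclayout

\def\quot#1#2{#1/\!\!/#2}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\OO{\mathcal O}
\def\M{\mathcal M}
\def\J{\mathcal J}
\def\inv{^{-1}}
\def\lieg{{\mathfrak g}}
\def\liek{{\mathfrak k}}
\def\liem{{\mathfrak m}}
\def\codim{\operatorname{codim}}
\def\Ad{\operatorname{Ad}}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\title[Koszul complexes of moment maps]{An elementary proof of the $1$-largeness criterion for Koszul complexes of moment maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{moment map, Koszul complex, Borel's lemma}
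\subjclass[2020]{Primary 53D20; Secondary 13D02, 20G20, 57S15}

\begin{document}
\begin{abstract}
Let $\rho$ be a moment mapping for a Hamiltonian action of a compact Lie group. Herbig and Schwarz proved that the Koszul complex of $\rho$ resolves the smooth functions on $\rho\inv(0)$ exactly when the complexified symplectic slice representations along $\rho\inv(0)$ are $1$-large. Their proof passes through coherent real analytic sets and two theorems of Malgrange. We give an elementary proof, by induction on the dimension of the slice. For polynomials the criterion comes from a dimension count, and the step from polynomials to smooth functions needs only polar coordinates and Borel's lemma.
\end{abstract}

\maketitle

\section{Introduction}

In the homological approach to symplectic reduction one replaces the functions on the zero fiber of a moment mapping by a Koszul complex. This is legitimate when the complex is a resolution, and for a compact connected group it then leads to a deformation quantization of the symplectic quotient \cite{BHP07}. Arms, Gotay and Jennings \cite[Theorem 6.3]{AGJ90} reduced exactness in degree zero to the reality of certain polynomial ideals, and linear torus actions were treated in \cite{HIP09}.

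Let $K$ be a compact Lie group and $M$ a Hamiltonian $K$-manifold with equivariant moment mapping $\rho\colon M\to\liek^*$. Put $Z=\rho\inv(0)$ and let $\mathcal C^\infty(Z)$ be the image of $\mathcal C^\infty(M)$ under restriction. Herbig and Schwarz \cite{HS13} showed that the Koszul complex $\mathcal K(\rho,\mathcal C^\infty(M))$ resolves $\mathcal C^\infty(Z)$ if and only if all the complexified symplectic slice representations along $Z$ are $1$-large. For a unitary $K$-module $V$ the condition is simply that $(V,K_\C)$ be $1$-large. Their proof, the only one we know, uses algebraic results of \cite{Sch95}, the Kempf-Ness homeomorphism $Z/K\simeq\quot V{K_\C}$ and the coherence of $Z$ as a real analytic set. It reaches smooth functions by two deep theorems of Malgrange \cite[Ch.\ VI, 1.12 and 3.10]{Mal}: smooth germs are flat over analytic germs, and the smooth ideal of a coherent analytic set is generated by its analytic ideal.

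We prove both statements in full without any of these tools. The point is that the moment mapping of a representation is homogeneous. Away from the origin it is governed by smaller representations, which are again $1$-large, so that induction applies. In polar coordinates the radius is only a parameter, and a solution of $\partial\beta=f$ away from the origin can be corrected by a boundary so that it extends smoothly. The correction exists because the complex is exact in the next degree. Thus it pays to treat all degrees at once, and to allow parameters. The results we quote are Borel's lemma, two textbook facts about complete intersections, basic properties of reductive groups and the symplectic slice theorem.

Induction on slices combined with polar coordinates is a method from the theory of smooth invariants \cite{Sch75,Lun76}; see \cite[\S 7]{KLSa} for a use of it together with Borel's lemma. Our contribution is its adaptation to Koszul complexes (Proposition \ref{prop:cone}) and the resulting proof. The algebraic lemmas are essentially known. We credit them as they occur and include their short proofs.

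The paper is arranged as follows. In \S\ref{sec:reductive} we recall $1$-largeness and show that it passes to slices. In \S\ref{sec:koszul} we compare the polynomial and smooth Koszul complexes of an arbitrary quadratic mapping. In \S\ref{sec:unitary} we prove the criterion for polynomials. In \S\ref{sec:slice} we state the slice theorem, and in \S\ref{sec:manifolds} we carry out the induction and deduce the theorem.

\section{Modules of reductive groups}\label{sec:reductive}

Let $G$ be a complex reductive group of dimension $k$, not necessarily connected, and $V$ a $G$-module of dimension $n$. Put $V_{(j)}=\{v\in V\mid\dim G_v=j\}$. Each $\bigcup_{i\geq j}V_{(i)}$ is a Zariski closed $G$-stable cone. The module is \emph{$1$-modular} if $\codim V_{(j)}>j$ for all $j\geq1$, the empty set having infinite codimension. It has \emph{FPIG} (finite principal isotropy groups) if the closed orbits over some nonempty Zariski open subset of $\quot VG$ have finite isotropy groups. It is \emph{$1$-large} if it is $1$-modular and has FPIG \cite[\S 2]{HS13}.

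\begin{lemma}\label{lem:fpig}
The following are equivalent.
\begin{enumerate}
\item $V$ has FPIG.
\item $V_{(0)}$ contains an orbit which is closed in $V$.
\item Some nonzero $F\in\OO(V)^G$ vanishes on $V\setminus V_{(0)}$.
\end{enumerate}
In \textup{(3)} one can take $F$ homogeneous.
\end{lemma}

\begin{proof}
Clearly (1) implies (2). Invariants separate disjoint closed $G$-stable sets \cite[Corollary 1.2]{MFK}, so (2) implies (3). Given (3), all isotropy groups over the open set $F\neq0$ are finite, whence (1). Finally, the homogeneous components of $F$ also vanish on the cone $V\setminus V_{(0)}$.
\end{proof}

Define $\mu\colon V\oplus V^*\to\lieg^*$ by $\mu(v,\xi)(A)=\xi(Av)$. Let $Y$ be its zero set and put $Y_j=Y\cap(V_{(j)}\times V^*)$. If $Y_0$ is nonempty, it is a vector bundle over the open set $V_{(0)}$, hence irreducible of dimension $2n-k$. The following count occurs in the proof of \cite[Theorem 2.2]{HS13}; see also \cite{Pan94}.

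\begin{lemma}\label{lem:modular}
$V$ is $1$-modular if and only if $Y_0$ is Zariski dense in $Y$.
\end{lemma}

\begin{proof}
The fiber of $Y$ over $v\in V_{(j)}$ is the annihilator of $\lieg v$, of dimension $n-k+j$. Hence $\dim Y_j=2n-k+j-\codim V_{(j)}$, and $1$-modularity says that $\dim(Y\setminus Y_0)<2n-k$. This makes $Y_0$ dense, because $Y$ is cut out by $k$ equations and so has no component of dimension less than $2n-k$. Conversely, if $Y_0$ is dense, then $Y\setminus Y_0$ is a proper closed subset of an irreducible variety of dimension $2n-k$.
\end{proof}

Largeness conditions are known to pass to slice representations (cf.\ \cite[\S 2]{KLSb}). Here is a version which also removes the radial direction.

\begin{lemma}\label{lem:heredity}
Suppose that $(V,G)$ is $1$-large. Let $x\in V$, let $H$ be a reductive subgroup of $G_x$ and let $W$ be an $H$-submodule of $V$ such that $V=\C x+\lieg x+W$. Then $(W,H)$ is $1$-large.
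\end{lemma}

\begin{proof}
The mapping
\[
\sigma\colon\C^*\times G\times W\to V,\qquad \sigma(t,g,w)=tg(x+w),
\]
is a submersion near $(1,e,0)$. Let $j\geq1$. Since $H_w\subset G_{x+w}$, it sends $\C^*\times G\times W_{(j)}$ into $\bigcup_{i\geq j}V_{(i)}$, which has codimension greater than $j$. Thus $W_{(j)}$ has codimension greater than $j$ near $0$, hence everywhere, being a cone.

Let $F$ be as in Lemma \ref{lem:fpig}, homogeneous of degree $d$. Then $F(x+w)$ is an $H$-invariant polynomial in $w$ which vanishes off $W_{(0)}$. It is nonzero, since $t^dF(x+w)=F(\sigma(t,g,w))$ and the image of $\sigma$ has interior points. So $W$ has FPIG.
\end{proof}

\section{Koszul complexes of quadratic mappings}\label{sec:koszul}

Let $X$ be a manifold, $E$ a finite dimensional real vector space and $q\colon X\to E^*$ a smooth mapping. A \emph{$j$-chain} is a smooth mapping $f\colon X\to\Lambda^jE\otimes\C$, and the Koszul differential $\partial$ is contraction with $q$. (Complex coefficients make no difference, as one may take real and imaginary parts.) We have $\partial(e\wedge f)=q(e)f-e\wedge\partial f$ for $e\in E$. For $j\geq1$ we call $f$ a \emph{cycle} if $\partial f=0$. \emph{For $j=0$ we call $f$ a cycle if it vanishes on $q\inv(0)$.} Then $\mathcal K(q,\mathcal C^\infty(X))$ resolves $\mathcal C^\infty(q\inv(0))$ precisely when every cycle is a boundary.

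We say that $q$ is \emph{exact at $x$} if every germ of a cycle at $x$ is the germ of a boundary. Cycles and boundaries form $\mathcal C^\infty(X)$-modules. So, by cutoff functions and partitions of unity, every cycle on $X$ is a boundary if and only if $q$ is exact at each point. We say that $q$ is \emph{exact with parameters at $x$} if, for all $p\geq0$, its pull-back to $X\times\R^p$ is exact at $(x,0)$, equivalently at all points $(x,y)$. This holds whenever $q(x)\neq0$: if $q(e)$ is nonzero at $x$, then a cycle $f$ equals $\partial(e\wedge f/q(e))$ nearby.

\begin{lemma}\label{lem:coordinates}
Define $\tilde q\colon\R^a\times\R^b\times X\to\R^a\oplus E^*$ by $\tilde q(\lambda,u,x)=(\lambda,q(x))$.
\begin{enumerate}
\item If $\tilde q$ is exact at $(0,0,x)$, then $q$ is exact at $x$.
\item If $q$ is exact with parameters at $x$, then so is $\tilde q$ at $(0,0,x)$.
\end{enumerate}
\end{lemma}

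\begin{proof}
Let $\iota$ regard a chain for $q$ as a chain for $\tilde q$ independent of $\lambda$ and $u$. Let $\tau$ restrict a chain for $\tilde q$ to $\lambda=u=0$ and project it to $\Lambda E\otimes\C$. Both operators commute with $\partial$ and preserve cycles, and $\tau\iota$ is the identity. This gives (1).

For (2), absorb $u$ and the parameters into $X$. By induction on $a$ it is enough to show that exactness passes from $q$ to $\tilde q$ when $a=1$ and $b=0$. Let $e$ be the new generator, so that $\partial e=\lambda$. Write a chain as $f=f'+e\wedge f''$, where $f'$ and $f''$ do not involve $e$, and put $hf=e\wedge(f'-f'|_{\lambda=0})/\lambda$, which is smooth. Then $\partial hf+h\partial f=f-\iota\tau f$. Hence a cycle $f$ equals $\iota\tau f+\partial hf$, and $\tau f$ is a boundary by assumption.
\end{proof}

Now let $V$ be a Euclidean space and $q\colon V\to E^*$ a homogeneous quadratic mapping. We call $q$ \emph{polynomially exact} if every polynomial cycle is the boundary of a polynomial chain. Recall Borel's lemma: given smooth functions $\Theta_0,\Theta_1,\dots$ on a manifold $X$, there is a smooth function on $X\times\R$ whose Taylor series in the last variable $r$ at $r=0$ is $\sum r^m\Theta_m$ (use \cite[Ch.\ IV, Lemma 2.5]{GG73} and a partition of unity).

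\begin{proposition}\label{prop:cone}
Let $q\colon V\to E^*$ be homogeneous quadratic.
\begin{enumerate}
\item If $q$ is exact at $0$, then it is polynomially exact.
\item Suppose that $q$ is polynomially exact, and exact with parameters at each point of $V\setminus\{0\}$. Then it is exact with parameters at $0$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $f$ is a polynomial cycle and $f=\partial\beta$ near $0$, then $f$ is the boundary of the Taylor polynomial of $\beta$ of degree $\deg f-2$. This is (1).

For (2), let $f(v,y)$ be a $j$-cycle on $V\times\R^p$. Put
\[
\tilde f(v,r,y)=f(rv,y),\qquad r\in\R.
\]
Since $q$ is homogeneous, $\tilde f$ is a cycle with parameters $(r,y)$. (For $j\geq 1$ we have $r^2\partial\tilde f=0$, and for $j=0$ we use that $q\inv(0)$ is a cone.) Derivatives of a cycle with respect to parameters are cycles. So in the Taylor series $\sum r^mf_m(v,y)$ of $\tilde f$ at $r=0$, each $f_m$ is a cycle, and it is a homogeneous polynomial of degree $m$ in $v$. By hypothesis, $\partial$ maps the finite dimensional space of homogeneous polynomial $(j+1)$-chains of degree $m-2$ onto the space of homogeneous polynomial $j$-cycles of degree $m$. Applying a linear right inverse we get
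\[
f_m=\partial\beta_m,
\]
where $\beta_m(v,y)$ is smooth and is a homogeneous polynomial of degree $m-2$ in $v$. Here $\beta_0=\beta_1=0$. If $V=0$, then $f=f_0=0$, so assume that $V\neq0$.

On $(V\setminus\{0\})\times\R\times\R^p$ the other hypothesis gives $\tilde f=\partial\Gamma$. Let $\sum r^m\Gamma_m$ be the Taylor series of $\Gamma$ at $r=0$. Then $\partial\Gamma_m=f_m$, so $\Gamma_m-\beta_m$ is a $(j+1)$-cycle on $(V\setminus\{0\})\times\R^p$. By the same hypothesis it equals $\partial\Theta_m$ for some $\Theta_m$. Borel's lemma provides a chain $\Theta$ with Taylor series $\sum r^m\Theta_m$. After replacing $\Gamma$ by $\Gamma-\partial\Theta$ we have $\partial\Gamma=\tilde f$ and $\Gamma_m=\beta_m$ for all $m$.

For $v\neq0$ define
\[
\beta(v,y)=|v|^{-2}\,\Gamma(v/|v|,|v|,y).
\]
Since $|v|^{-2}q(v)=q(v/|v|)$, we have $\partial\beta(v,y)=\tilde f(v/|v|,|v|,y)=f(v,y)$. Let $N\geq3$. By Taylor's formula $\Gamma=\sum_{m<N}r^m\beta_m+r^NR_N$ with $R_N$ smooth, so that
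\[
\beta(v,y)=\sum_{m<N}\beta_m(v,y)+|v|^{N-2}R_N(v/|v|,|v|,y).
\]
The unit sphere is compact, so the derivatives of order $l$ of the last term are $O(|v|^{N-2-l})$ as $v\to0$, locally uniformly in $y$. Extended by zero, this term is therefore of class $\mathcal C^{N-3}$. As $N$ is arbitrary, $\beta$ extends smoothly to $V\times\R^p$, and $\partial\beta=f$ by continuity.
\end{proof}

\section{Unitary representations}\label{sec:unitary}

Let $V$ be a unitary $K$-module and $G=K_\C=K\exp(i\liek)$. We take the hermitian form $\langle\,,\rangle$ to be linear in the first variable. The symplectic form is $\omega=\operatorname{Im}\langle\,,\rangle$ and the moment mapping is $\rho(v)(A)=(-i/2)\langle Av,v\rangle$. Put $\M=\rho\inv(0)$ and $\M_0=\M\cap V_{(0)}$.

The embedding $v\mapsto(v,\langle\,\cdot\,,v\rangle)$ makes $V$ a real form of $V\oplus V^*$, and $\mu$ restricts on it to $2i\rho$. Thus $\M\subset Y$ and $\M_0\subset Y_0$. The polynomial chains of $\rho$ form the Koszul complex of $\mu$ over $\OO(V\oplus V^*)$, up to a constant factor in the differential.

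\begin{lemma}\label{lem:rank}
Let $x\in\M$. Then $\liek x$ and $i\liek x$ are orthogonal for $\operatorname{Re}\langle\,,\rangle$. The rank of $d\rho_x$, equivalently of $d\mu_x$, is $k$ if and only if $x\in\M_0$.
\end{lemma}

\begin{proof}
For $A$, $B\in\liek$ we have $\operatorname{Re}\langle Ax,iBx\rangle=\rho(x)([A,B])=0$. It follows that $\lieg_x=\liek_x\oplus i\liek_x$. Since $d\rho_x(v)(A)=\omega(Ax,v)$, the rank is $k-\dim\liek_x=k-\dim G_x$.
\end{proof}

The next lemma is the easy part of the theorem of Kempf and Ness \cite{KN79}.

\begin{lemma}\label{lem:KN}
$(V,G)$ has FPIG if and only if $\M_0\neq\emptyset$.
\end{lemma}

\begin{proof}
For $x\in V$ and $A\in\liek$ put $\varphi_A(t)=|e^{itA}x|^2$. Then
\[
\varphi_A'(0)=-4\rho(x)(A),\qquad \varphi_A''(t)=4|e^{itA}Ax|^2.
\]
Suppose that $V$ has FPIG, and let $F$ be as in Lemma \ref{lem:fpig}. A nonempty level set $F=c\neq0$ is closed, $G$-stable and contained in $V_{(0)}$. At a point $x$ of smallest norm on it, all the $\varphi_A'(0)$ vanish. Hence $x\in\M_0$.

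Conversely, let $x\in\M_0$. For $A\neq0$ we have $\varphi_A'(0)=0$ and $\varphi_A''>0$. By compactness there is an $\epsilon>0$ such that $\varphi_A'(1)\geq\epsilon$ on the unit sphere of $\liek$, and there $\varphi_A(t)\geq\epsilon(t-1)$ for $t\geq1$ by convexity. As $G=K\exp(i\liek)$, the orbit mapping $g\mapsto gx$ is proper. So $Gx$ is closed in the classical topology, hence in the Zariski topology, and Lemma \ref{lem:fpig} applies.
\end{proof}

Let $\J$ be the ideal generated by the $k$ components of $\mu$. We need two facts which hold for any $k$ complex polynomials having a common zero \cite[17.4, 18.7, 18.13 and 18.15]{Eis95}.
\begin{enumerate}
\item[(A)] The Koszul complex over the polynomial ring has no homology in positive degrees if and only if the zero set $Y$ has codimension $k$.
\item[(B)] When this is the case, $\J$ is radical if and only if $d\mu$ has rank $k$ on a Zariski dense subset of $Y$.
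\end{enumerate}
The use of smooth real points in the next proof follows \cite[\S 6]{AGJ90} and \cite[\S 4]{HS13}.

\begin{proposition}\label{prop:polynomial}
The following are equivalent.
\begin{enumerate}
\item $(V,G)$ is $1$-large.
\item $\M_0$ is Zariski dense in $Y$.
\item $\rho$ is polynomially exact.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:modular} and \ref{lem:KN}, (1) says that $Y_0$ is dense in $Y$ and $\M_0\neq\emptyset$. So (2) implies (1). Assume (1) and pick $x\in\M_0$. By Lemma \ref{lem:rank}, the components of $\rho$ and suitable real linear functions form coordinates on $V$ near $x$. Their complexifications are holomorphic coordinates in which $\M_0\subset Y_0$ becomes $\R^{2n-k}\subset\C^{2n-k}$. A polynomial which vanishes on $\M_0$ therefore vanishes near $x$ on the irreducible variety $Y_0$, hence on $Y$. This is (2).

Assume (2). Then $Y_0$ is dense, so $Y$ has codimension $k$, and $d\mu$ has rank $k$ on the dense subset $\M_0$. By (A) there is no homology in positive degrees, and by (B) the ideal $\J$ is radical. A polynomial which vanishes on $\M$ vanishes on $Y$, so it lies in $\J$. This is (3).

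Assume (3). Then $\J$ is the ideal of $\M$, so $\J$ is radical and $\M$ is dense in $Y$. By (A) and (B), the Zariski open set $U\subset Y$ where $d\mu$ has rank $k$ is dense. Hence so is $\M\cap U$, which is $\M_0$ by Lemma \ref{lem:rank}.
\end{proof}

\section{Symplectic slices}\label{sec:slice}

Let $(M,\omega)$, $\rho$ and $Z$ be as in the introduction, and let $z\in Z$. The orbit $Kz$ is isotropic, and the \emph{symplectic slice representation} at $z$ is the $K_z$-module $W=T_z(Kz)^\omega/T_z(Kz)$. Choose any invariant complex structure and hermitian form on $W$ whose imaginary part is the induced symplectic form. Then $(K_z)_\C$ acts on $W$, and \S\ref{sec:unitary} gives a moment mapping $\rho_W\colon W\to\liek_z^*$. Fix a $K_z$-stable splitting $\liek=\liem\oplus\liek_z$.

\begin{theorem}[\cite{GS84,Mar85}]\label{thm:slice}
There is an equivariant diffeomorphism from a neighborhood of $Kz$ onto a neighborhood of the zero section of $K\times^{K_z}(\liem^*\times W)$ which sends $z$ to $[e,0,0]$ and under which $\rho$ becomes
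\[
[g,\lambda,w]\mapsto(\lambda+\rho_W(w))\circ\Ad(g)\inv.
\]
\end{theorem}

\begin{corollary}\label{cor:slice}
If $\rho$ is exact at $z$, then $\rho_W$ is exact at $0$. If $\rho_W$ is exact with parameters at $0$, then so is $\rho$ at $z$.
\end{corollary}

\begin{proof}
Use the coordinates $(\lambda,u,w)\mapsto[\exp u,\lambda,w]$ near $z$, where $u\in\liem$. Applying $\Ad(\exp u)\inv$ to the values of chains identifies the Koszul complex of $\rho$ with that of $(\lambda,u,w)\mapsto(\lambda,\rho_W(w))$, with or without parameters. The two mappings have the same zeros. Now apply Lemma \ref{lem:coordinates}.
\end{proof}

\section{Hamiltonian actions}\label{sec:manifolds}

\begin{proposition}\label{prop:induction}
Let $V$ be a unitary $K$-module such that $(V,K_\C)$ is $1$-large. Then $\rho$ is exact with parameters at every point of $V$.
\end{proposition}

\begin{proof}
We use induction on $\dim V$, for all compact groups at once. By Propositions \ref{prop:polynomial} and \ref{prop:cone}(2) it is enough to consider points $x\neq0$, and we may assume that $\rho(x)=0$.

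Let $W$ be the orthogonal complement of $\lieg x$. The space $(\liek x)^\omega$ is the real orthogonal complement of $i\liek x$, which is $\liek x\oplus W$ by Lemma \ref{lem:rank}. So $W$ is the symplectic slice at $x$. It contains $x$, because $\rho(x)=0$. Write $W=\C x\oplus W'$, an orthogonal sum of $K_x$-modules. Then $\dim W'<\dim V$, and $(W',(K_x)_\C)$ is $1$-large by Lemma \ref{lem:heredity}. By induction $\rho_{W'}$ is exact with parameters at $0$. So is $\rho_W$, which is the pull-back of $\rho_{W'}$ to $\C x\oplus W'$. Corollary \ref{cor:slice} completes the proof.
\end{proof}

\begin{theorem}[Herbig and Schwarz \cite{HS13}]\label{thm:main}
Let $K$ be a compact Lie group.
\begin{enumerate}
\item For a unitary $K$-module $V$, the complex $\mathcal K(\rho,\mathcal C^\infty(V))$ resolves $\mathcal C^\infty(\M)$ if and only if $(V,K_\C)$ is $1$-large.
\item For a Hamiltonian $K$-manifold $M$ with moment mapping $\rho$ and $Z=\rho\inv(0)$, the complex $\mathcal K(\rho,\mathcal C^\infty(M))$ resolves $\mathcal C^\infty(Z)$ if and only if, at each $z\in Z$, the symplectic slice is a $1$-large $(K_z)_\C$-module.
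\end{enumerate}
\end{theorem}

\begin{proof}
If $(V,K_\C)$ is $1$-large, then the complex in (1) is a resolution by Proposition \ref{prop:induction}. Conversely, exactness at $0$ alone implies that $(V,K_\C)$ is $1$-large, by Propositions \ref{prop:cone}(1) and \ref{prop:polynomial}. This proves (1).

Applied to the slice $W$ at $z\in Z$, these two implications and Corollary \ref{cor:slice} show that $\rho$ is exact at $z$ if and only if $(W,(K_z)_\C)$ is $1$-large. Since $\rho$ is exact at all points outside $Z$, we obtain (2).
\end{proof}

\begin{remark}
Exactness at $z$ does not involve the complex structure chosen on $W$, so the proof also shows that $1$-largeness of the slice is independent of that choice.
\end{remark}

\end{document}
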